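# Tan's contact of trapped Lieb-Liniger bosons beyond the local density approximation: from many to two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading finite-$N$ correction to the local density approximation for the contact and the ground-state energy of $N$ harmonically trapped one-dimensional bosons, at any fixed value of the scaled repulsive coupling. Its relative size is $(a\ln N+b)/N^2$. Both coefficients are expressed through the resolvent of Lieb's integral equation, with no fitted parameter. This replaces the empirical $1/N$ interpolation and the $N^{-7/4}$ convergence law, neither of which holds asymptotically. The derivation matches the phonon theory of the trapped cloud to two finite-size Bethe Ansatz calculations, and it also gives the gradient correction to the Lieb-Liniger energy functional at all couplings. Although it is a large-$N$ result, it reproduces the first two strong-coupling coefficients of the contact within 0.7% for two bosons and 0.2% for three.

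## I. Introduction

The Bethe Ansatz solves the uniform one-dimensional Bose gas [1], but a harmonic trap breaks its integrability. At finite coupling the trapped problem is understood at two extremes. Two particles can be treated exactly [2], and the local density approximation (LDA) becomes exact as $N\to\infty$ [3]. Experiments with a few tens of atoms lie in between.

Tan's contact, the weight of the $k^{-4}$ momentum tail [4], is a natural probe of this crossover. Its LDA value is well known [5,6]. Rizzi, Miniatura, Minguzzi and Vignolo [7] found that the contact divided by its Tonks-Girardeau (TG) value depends only weakly on $N$. From numerical data for $N\le 8$ they inferred an interpolation, linear in $1/N$, between the two-body and LDA curves. They also fitted the approach of the TG contact to the LDA by $1.04\,N^{-7/4}$.

Later work extended this scaling to finite temperature [8]. For the TG gas a thermal correction of relative order $1/N$ was derived recently [9]. It vanishes at zero temperature, where that work retains the fitted power law. Exact finite-$N$ formulas exist at first order in $1/g$ [10], and for the first-order energy of trapped fermions with power-law interactions, where logarithms of $N$ appear [11]. At general coupling the closest work is that of Riggio *et al.* [12] on gradient corrections to the bulk density. They obtained the coefficients analytically in the weak and strong limits, and one of them numerically in between, leaving aside the edges of the cloud.

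Here we obtain the complete first correction to the LDA at arbitrary coupling, including the edges. We split the energy into phonon, gradient and edge parts, as is done for scale-invariant superfluids in higher dimensions [13,14]. There the gradient and edge coefficients are free parameters. The new step is to calculate them for the Lieb-Liniger gas. The derivation uses the standard locality hypothesis of low-energy effective theory, stated in Sec. III A. It therefore has the status of other exact Luttinger-liquid results, rather than that of a mathematical theorem.

## II. Model and scaling variables

In units $\hbar=m=\omega=1$,

$$H=\sum_{j=1}^N\Big(-\tfrac12\partial_{x_j}^2+\tfrac12x_j^2\Big)+g\sum_{j<k}\delta(x_j-x_k),\qquad g>0. \tag{1}$$

In the notation of Ref. [7], the contact follows from the ground-state energy $E_N$ as

$$C_N=\frac{g^2}{\pi}\,\partial_gE_N=\frac{N^{5/2}}{\pi}\,\mathcal C(N,z),\qquad z=\frac{g}{2\sqrt N}. \tag{2}$$

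For $f_N(z)=\mathcal C(N,z)/\mathcal C(N,\infty)$, the interpolation proposed there is

$$f_N\simeq\frac2N f_2+\Big(1-\frac2N\Big)f_{\rm LDA}. \tag{3}$$

We label the uniform gas by its Fermi rapidity $Q$. Integrals over rapidities run over $[-Q,Q]$ unless stated otherwise. With $\theta(u)=2\arctan(u/g)$, the resolvent $R_{\lambda\nu}$ solves

$$2\pi R_{\lambda\nu}=\theta'(\lambda-\nu)+\int d\lambda'\,\theta'(\lambda-\lambda')R_{\lambda'\nu}. \tag{4}$$

Set $R_\pm=R_{Q,\pm Q}$ and $\xi(\lambda)=1+\int d\nu\,R_{\lambda\nu}$. The density $n$, Luttinger parameter $K$, sound velocity $v$ and chemical potential $\mu$ obey [15]

$$n=\int\frac{\xi\,d\lambda}{2\pi},\quad K=\xi(Q)^2=\frac{\pi n}{v},\quad \frac{dn}{dQ}=\frac K\pi,\quad\frac{d\mu}{dQ}=v. \tag{5}$$

Differentiating Eq. (4) gives

$$\partial_QR_{\lambda\nu}=R_{\lambda,-Q}R_{-Q,\nu}+R_{\lambda Q}R_{Q\nu},\qquad(\partial_\lambda+\partial_\nu)R_{\lambda\nu}=R_{\lambda,-Q}R_{-Q,\nu}-R_{\lambda Q}R_{Q\nu},$$

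and therefore

$$\xi'(\lambda)=\sqrt K\,(R_{\lambda,-Q}-R_{\lambda Q}),\qquad\frac{d\ln K}{dQ}=4R_-,\qquad\frac{dR_+}{dQ}=2R_-^2. \tag{6}$$

Thus $R_+$ increases from $1/(\pi g)$ at $Q=0$. It tends to $\pi/(6g)$ at large $Q$, by Szegő's limit theorem applied to $2R_+=-\partial_Q\ln\det(1-\theta'/2\pi)$.

The LDA profile $Q(x)$ is defined by $\mu(Q)=(X^2-x^2)/2$, with the radius $X$ fixed by $\int n\,dx=N$. We write $Q_0=Q(0)$, and $x(Q)\ge0$ for the inverse function. The sound travel time $d\tau=dx/v$ runs from $0$ to $T=\int_{-X}^Xdx/v$, and $dQ/d\tau=-x$. At fixed $z$, the quantities $X,Q,n,v,g$ all scale as $\sqrt N$, while $T$ is constant.

## III. The finite-$N$ correction

The collective modes of the cloud obey $\partial_t^2\delta n=\partial_x[n\,\partial_x(v^2\delta n/n)]$, as in the inhomogeneous Luttinger liquid [16]. For $\psi=K^{-1/2}\int^x\delta n$ this reads

$$(-\partial_\tau^2+W)\psi_j=\omega_j^2\psi_j,\qquad W=K^{1/2}\partial_\tau^2K^{-1/2},\qquad\psi_j(0)=\psi_j(T)=0. \tag{7}$$

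Our main result is that, as $N\to\infty$ at fixed $z>0$,

$$\boxed{\begin{aligned}E_N-E_N^{\rm LDA}={}&\frac1{2\pi}\int_{-X}^{X}\!dx\,\big[R_+\ln(2nvT)+\phi\big]-2\,{\rm f.p.}\!\int_0^{Q_0}\!dQ\;\sigma\,x(Q)\\&-\frac{\pi}{24T}+\frac12\sum_{j\ge1}\Big(\omega_j-\frac{\pi j}{T}-\frac{2A}{j}\Big)+o(1).\end{aligned}} \tag{8}$$

Here

$$A=\frac1{2\pi}\int_{-X}^XR_+\,dx,\qquad\sigma=\frac{n^2}{48\pi v}\frac{d^2}{dn^2}\frac1v. \tag{9}$$

At small $Q$ one has $\sigma=1/(24\pi Q^2)+O(Q/g^3)$, and "f.p." discards the resulting pole at the lower limit.

To define $\phi(Q)$, let $h(u)=g^2/[u(u^2+g^2)]$ and $U_{\lambda\nu}={\rm p.v.}\!\int d\lambda'\,h(\lambda-\lambda')R_{\lambda'\nu}$. With $\gamma_E$ Euler's constant,

$$\begin{aligned}\phi={}&R_+\Big(\ln\frac{Q\sqrt K}{\pi n}+1+\gamma_E\Big)+\frac{R_+-R_-}{6}-\frac{Q}{g^2}+\int\! d\lambda\Big[\frac{R_{\lambda\lambda}-R_+}{Q-\lambda}+U_{\lambda\lambda}R_{\lambda Q}\Big]\\&+\iint\! d\lambda\,d\nu\,\frac{R_{\lambda\lambda}+R_{\nu\nu}-2R_{\lambda\nu}}{4(\lambda-\nu)^2}\\&+\frac12\iint\! d\lambda\,d\nu\,R_{\lambda\nu}\Big[U_{\lambda\lambda}U_{\nu\nu}-U_{\lambda\nu}U_{\nu\lambda}+h(\lambda-\nu)(U_{\lambda\nu}-U_{\nu\lambda})-\tfrac34\theta'(\lambda-\nu)^2\Big].\end{aligned} \tag{10}$$

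At fixed $z$, only the factor $nv$ inside the logarithm makes Eq. (8) depend on $N$. Hence

$$E_N=E_N^{\rm LDA}+A(z)\ln N+B(z)+o(1), \tag{11}$$

where $B(z)$ is given by Eq. (8) with $nv$ replaced by $nv/N$. We now derive Eq. (8).

### A. Are phonons enough?

Our hypothesis is that phonons are the only low-energy excitations that matter, and that all other degrees of freedom contribute terms that are local in $\mu(x)$ and smooth in $g$.

The hydrodynamic action is of order $N^2$. Each phonon loop and each pair of gradients costs a factor $N^{-2}$, and parity forbids a single gradient. Through order $N^0$ we thus need one loop, one gradient term and the two edges:

$$E_N-E_N^{\rm LDA}=E_{\rm ph}(\Lambda)+\int d\tau\,\kappa(Q;\Lambda)\,(\partial_\tau Q)^2+E_{\rm edges}. \tag{12}$$

A term containing $\partial_\tau^2Q$ reduces to this form after integration by parts. The function $\kappa$ does not depend on the external potential.

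We define $E_{\rm ph}$ as $\frac12\sum_j\omega_j\exp[-\omega_j/(e\Lambda)]$ minus its local part $T(e\Lambda)^2/2\pi$, which the equation of state already contains. With this cutoff, shifts proportional to $1/j$ of levels with spacing $\Omega$ are summed by the rule $\sum_j1/j\to\ln(\Lambda/\Omega)$.

By Eq. (6), $W=\partial_\tau(2xR_-)-2x\,\partial_\tau R_+$. The boundary terms in its integral cancel because $R_+=R_-$ at $Q=0$, so $\int W d\tau=4\pi A$. The Sturm-Liouville asymptotics is then $\omega_j=\pi j/T+2A/j+O(j^{-3})$, and

$$E_{\rm ph}=-\frac{\pi}{24T}+A\ln\frac{\Lambda T}{\pi}+\frac12\sum_j\Big(\omega_j-\frac{\pi j}T-\frac{2A}j\Big). \tag{13}$$

This depends on the cutoff, so phonons alone are not enough: we also need $\kappa$.

### B. Matching on a ring

Take $N$ bosons on a ring of length $L$, in a weak potential $V_0\cos qx$ with $q=2\pi/L$. Let $\Omega=vq$. The Fermi rapidity is modulated with amplitude $Q_1=V_0/v$, so that $\int(\partial_\tau Q)^2d\tau=\pi\Omega Q_1^2$. We write the $V_0^2$ part of $E-E^{\rm LDA}$ as $\pi\Omega Q_1^2\,\Upsilon$ and compute $\Upsilon$ in two ways.

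*Effective theory.* The Casimir energy of the ring is $-\pi/(6T)$. At fixed $N$ the travel time changes by $\frac L4(nQ_1/v)^2\,d^2v^{-1}/dn^2$, which contributes $\sigma$ to $\Upsilon$.

Next, $\ln K^{-1/2}$ oscillates with amplitude $2R_-Q_1$. Second-order perturbation theory in Eq. (7), now with periodic conditions, shifts the mean frequency of the pair $\pm j$ by $R_-^2Q_1^2\Omega\,4j/(4j^2-1)$. Summing over $j$ gives

$$\Upsilon=\kappa+\sigma+\frac{R_-^2}{\pi}\Big(\ln\frac{4\Lambda}{\Omega}-1\Big). \tag{14}$$

*Microscopic theory.* Let $\epsilon_m$ be the excitation energies of the uniform ring and $\rho_m=\langle m|\sum_je^{iqx_j}|0\rangle$. The label $m=1$ denotes the one-phonon state of momentum $q$. The $f$-sum rule $\sum_m\epsilon_m|\rho_m|^2=Nq^2/2$ turns the second-order energy into

$$-\frac{V_0^2}{2}\sum_m\frac{|\rho_m|^2}{\epsilon_m}=-\frac{V_0^2}{2\epsilon_1^2}\Big(\frac{Nq^2}{2}-\Xi\Big),\qquad\Xi=\sum_m|\rho_m|^2\,\frac{\epsilon_m^2-\epsilon_1^2}{\epsilon_m}. \tag{15}$$

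The conservation laws give $\epsilon_m^2\rho_m=q^2\Pi_m$, where $\Pi$ is the momentum flux. Its integral over the ring is $-L\partial_LH$, with $H$ written in the coordinates $x_j/L$. For $\epsilon_m\gg\Omega$ the spectral density of $\Pi$ does not depend on $q$, up to relative order $(\Omega/\epsilon_m)^2$. The high-energy part of $\Xi$ therefore equals that of $q^4L^2\mathcal M$, where

$$\mathcal M=\sum_{m\ne0}\frac{|\langle m|\partial_LH|0\rangle|^2}{\epsilon_m^3}. \tag{16}$$

The two sums differ at low energy. There the leading states contain one right-moving and one left-moving phonon, as in the high-frequency tail of the structure factor [17].

In hydrodynamics $\Pi=P(n)+nu^2$, with $P'=v^2$ and $u=v(\delta n_R-\delta n_L)/n$. Besides $v^2\delta n$, it contains the cross term $-2v^2(\partial_n\ln K)\,\delta n_R\delta n_L$. A phonon of momentum $\pm rq$ has density matrix element $\sqrt{Kr}$, and $\partial_nK=4\pi R_-$.

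The state with momenta $(r+1)q$ and $-rq$ then has $\epsilon_m=(2r+1)\Omega$ and $|\rho_m|^2=q^2R_-^2/[r(r+1)]$. It adds $4q^2R_-^2\Omega/(2r+1)$ to $\Xi$. The state with momenta $\pm rq$ adds $4q^2R_-^2\Omega/(2r)$ to $q^4L^2\mathcal M$. Summing the difference over $r\ge1$,

$$\Xi=q^4L^2\mathcal M+4q^2R_-^2\Omega\,(\ln2-1).$$

After subtraction of the LDA energy $-V_0^2N/(4v^2)$, Eq. (15) gives

$$\Upsilon=\frac{N(\epsilon_1-\Omega)}{2\pi\Omega^2}+\frac{L\mathcal M}{v}+\frac{2R_-^2}{\pi}(\ln2-1). \tag{17}$$

Appendices A and B compute the two remaining quantities from the Bethe Ansatz. At large $L$,

$$\epsilon_1=vq+\frac{vq^3}{2\pi n^2}\frac{d(nvR_+)}{dQ},\qquad\mathcal M=\frac{v}{2\pi L}\Big(2R_-^2\ln N+\frac{d\phi}{dQ}\Big). \tag{18}$$

We equate Eqs. (14) and (17) and use $N\Omega=2\pi nv$. All dependence on the ring size cancels, as locality requires, leaving

$$\kappa=-\sigma+\frac1{2\pi}\frac{d}{dQ}\Big[R_+\ln\frac{2\pi nv}{\Lambda}+\phi\Big]. \tag{19}$$

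This is the gradient correction to the Lieb-Liniger energy functional at any coupling.

### C. The edges of the cloud

In the trap, the gradient expansion fails within a layer of width $X^{-1/3}$ at each edge, where $Q\sim X^{1/3}$. We stop the integral in Eq. (12) at a value $Q_c$ with $X^{1/3}\ll Q_c\ll\min(g,Q_0)$. Integration by parts gives

$$\begin{aligned}2\int_{Q_c}^{Q_0}\kappa\,x\,dQ={}&\frac1{2\pi}\int_{-X}^X dx\Big[R_+\ln\frac{2\pi nv}{\Lambda}+\phi\Big]-2\,{\rm f.p.}\!\int_0^{Q_0}\sigma x\,dQ\\&-\frac{X}{12\pi Q_c}-\frac{X}{\pi^2g}\Big(\ln\frac{2Q_c^2}{\Lambda}+1+\gamma_E\Big)+o(1).\end{aligned} \tag{20}$$

The first line added to Eq. (13) is exactly Eq. (8), and contains no cutoff. The sum of the second line and $E_{\rm edges}$ must then be cutoff independent too.

The local chemical potential vanishes at the edge, so this sum can depend only on $g$ and on the trap force there, which equals $X$. The curvature of the trap enters only at order $X^{-2/3}$. Moreover $Q/g\sim N^{-1/3}/z$ in the layer. For every $z$, the layer is thus a TG gas weakly perturbed by $1/g$. Dimensional analysis fixes the sum to be

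$$e_0X^{2/3}+e_1X/g+O(N^{-1/3}), \tag{21}$$

up to logarithms in the remainder. The coefficients $e_0$ and $e_1$ are pure numbers, independent of $z$.

We can therefore fix them at strong coupling. Appendix D shows that Eq. (8) reduces there to

$$E_N-E_N^{\rm LDA}=\frac{\sqrt{2N}}{\pi^2g}\Big(\ln 64N+\gamma_E-\frac{35}{18}\Big)+O(z^{-2}). \tag{22}$$

Appendix C obtains the same expression directly from the Hamiltonian (1). Hence $e_0=e_1=0$, which completes the derivation. The agreement of the $\ln N$ terms is an independent check, since no choice of $e_0,e_1$ could have produced it.

## IV. From the energy to the contact

Equations (2) and (11) give

$$\mathcal C(N,z)=\mathcal C_{\rm LDA}(z)+\frac{2z^2}{N^2}\big[A'(z)\ln N+B'(z)\big]+o(N^{-2}). \tag{23}$$

The logarithm is present at every coupling. Indeed $R_+$ is positive and increasing, so $A$ increases strictly with $X/g$. The same is true of $N/g^2=1/(4z^2)$, whence $A'(z)<0$. At large $N$ the LDA therefore always overestimates the contact. The limits of $R_+$ give

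$$\frac{X}{\pi^2g}\le A\le\frac{X}{6g},\qquad A\simeq\frac{1}{\sqrt2\,\pi^2z}\ \ (z\gg1),\qquad A\simeq\frac{(3z)^{1/3}}{12z}\ \ (z\ll1). \tag{24}$$

### A. What replaces the empirical laws?

In the TG limit, where $\mathcal C_{\rm LDA}=128\sqrt2/(45\pi^2)$,

$$1-\frac{\mathcal C(N,\infty)}{\mathcal C_{\rm LDA}(\infty)}=\frac{45}{128N^2}\Big(\ln64N+\gamma_E-\frac{35}{18}\Big)+O\Big(\frac{\ln N}{N^3}\Big). \tag{25}$$

The logarithmic slope of the leading term is $-2+1/(\ln N+2.79)$. It equals $-7/4$ between $N=3$ and $N=4$, which explains the fit of Ref. [7].

At finite coupling, Eq. (23) implies $f_N-f_{\rm LDA}=O(N^{-2}\ln N)$. The error of the interpolation (3) is thus asymptotically $2(f_2-f_{\rm LDA})/N$, and it eventually exceeds that of the LDA itself. The error of Eq. (23) is $o(N^{-2})$.

### B. How many are many?

At strong coupling write $\mathcal C=c_0-c_1/z+\dots$. Equation (25) gives $c_0$, and Appendix D gives

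$$c_1=0.12510+\frac{0.02832\ln N-0.13190}{N^2}. \tag{26}$$

This order played no part in fixing $e_0$ and $e_1$. The table compares these predictions with the exact two- and three-body coefficients.

| | $c_0$, $N=2$ | $c_0$, $N=3$ | $c_1$, $N=2$ | $c_1$, $N=3$ |
|---|---|---|---|---|
| Exact | 0.2821 | 0.3455 | 0.0977 | 0.1140 |
| Eq. (23) | 0.2827 | 0.3456 | 0.0970 | 0.1139 |
| Eq. (3) | input | input | input | 0.1151 |
| LDA | 0.4076 | 0.4076 | 0.1251 | 0.1251 |

For the one entry that Eq. (3) predicts, Eq. (23) is about seven times more accurate.

### C. Checks away from the TG limit

At weak coupling, $R_+=\pi/(6g)$, $Q=2v$ and $v^2=gn$. Equation (18) then gives the Bogoliubov result $\epsilon_1=vq+q^3/(8v)$.

For a modulation with $2\pi/L\ll q\ll n$, the steps leading to Eq. (14) give $\Upsilon=\kappa+(R_-^2/\pi)[\ln(2\Lambda/vq)-\gamma_E]$. The static susceptibility therefore contains a term $q^2\ln q$, absent from the Taylor expansion used in Ref. [12]. For large $\gamma=g/n$,

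$$\pi Q^2\,\Upsilon\simeq-\frac1{24}+\frac1\gamma+\frac1{\gamma^2}\Big(\ln\frac{4\pi n}{q}+1-\frac{\pi^2}6\Big). \tag{27}$$

This vanishes at $\gamma\simeq27.6$ for $q=0.1\,n$, and the zero depends only weakly on $q$. The form-factor sums of Ref. [12] place the sign change at $\gamma\approx28$.

## V. Conclusion

Equations (8) and (23) give the energy and contact of trapped Lieb-Liniger bosons through relative order $N^{-2}$, at any fixed scaled coupling. Evaluating them requires Lieb's resolvent and one Sturm-Liouville problem for each $z$, after which all particle numbers follow.

The remainder has been estimated by power counting, and we claim no uniformity as $z\to0$ at fixed $N$. The accuracy for two and three particles has been established only at strong coupling. A comparison with many-body numerics at intermediate $z$ remains to be made. Since Eq. (19) is local, the method extends to other smooth traps.

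## Appendix A: The lowest phonon on a ring

The Bethe roots $\lambda_j$ minimize the Yang-Yang action [18]

$$Y(\eta)=\sum_j\Big(\frac L2\eta_j^2-2\pi I_j\eta_j\Big)+\sum_{j<k}\int_0^{\eta_j-\eta_k}\theta(u)\,du. \tag{A1}$$

The energy is $\partial_LY_{\min}$ at fixed quantum numbers $I_j$.

The ratio $y=Y_{\min}/L^2$ is a functional of the measure $\varrho(p)=L^{-1}\sum_j\delta(p-qI_j)$ alone. Let $\lambda(p)$ be the root with label $p$, so that $dp/d\lambda=\xi$ in the thermodynamic limit. Stationarity and the linearized Bethe equations give

$$\partial_p\frac{\delta y}{\delta\varrho(p)}=-\lambda(p),\qquad\partial_p\partial_{p'}\frac{\delta^2y}{\delta\varrho(p)\,\delta\varrho(p')}=-\frac{2\pi R_{\lambda\lambda'}}{\xi(\lambda)\xi(\lambda')}. \tag{A2}$$

Let $r=0$ denote the ground state and $r=1$ the state with $I_N$ raised by one. With $p_F=\pi n$, the Euler-Maclaurin formula reads

$$\int f\varrho\,dp=\int_{-p_F}^{p_F}\frac{f\,dp}{2\pi}+\frac qL\Big[\Big(r-\frac1{24}\Big)f'(p_F)+\frac{f'(-p_F)}{24}\Big]+\frac{rq^3}{24L}f'''(p_F),$$

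up to an $r$-independent term of order $L^{-4}$ and higher orders.

We expand $y$ to second order in the boundary terms. Equation (6) gives $\lambda''(p_F)=(R_+-R_-)/K$, so the two minima differ by

$$\Delta Y=-2\pi Q-\frac{\pi q^2}{12K}\big[(R_+-R_-)+(11R_++R_-)\big]=-2\pi Q-\frac{4\pi^2}{N^2}\,nvR_+. \tag{A3}$$

The two parentheses come from the first and second variations. Applying $\partial_L=-(v/L)\partial_Q$ at fixed $N$ yields $\epsilon_1$ in Eq. (18). The cubic term of the infinite-volume dispersion, a related quantity, was studied in Ref. [19].

## Appendix B: The expanding ring

We obtain $\mathcal M$ without summing over excited states, from the phase acquired on a slowly expanding ring. Superposing off-shell Bethe states is a device borrowed from the theory of quantum Knizhnik-Zamolodchikov equations [20].

### 1. Time-dependent solution

Let $L=wt$ and $-L/2<x_1<\dots<x_N<L/2$. Suppose that $\Psi$ solves the untrapped Schrödinger equation with

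$$\Psi(x_2,\dots,x_N,x_1+L)=e^{iw(x_1+L/2)}\,\Psi(x_1,\dots,x_N). \tag{B1}$$

Then $\tilde\Psi=L^{N/2}e^{-i\sum_jx_j^2/2t}\Psi$, as a function of $x_j/L$, is periodic and evolves with $H(L)$. If it follows the ground state, adiabatic perturbation theory gives

$$\arg\langle0|\tilde\Psi\rangle={\rm const}-\frac1w\int E_0\,dL+w\int\mathcal M\,dL+O(w^2). \tag{B2}$$

To this order the required solution is the stationary-phase expansion about $\eta=\lambda$ of

$$\Psi=\int d^N\eta\;\exp\Big[-\frac iwY(\eta)-\frac{iw}{12}\sum_{j<k}\theta'(\eta_j-\eta_k)\Big]\chi_\eta, \tag{B3}$$

$$\chi_\eta=\sum_P(-1)^P\exp\Big[i\sum_j\eta_{Pj}x_j+\frac i2\sum_{j<k}\theta(\eta_{Pk}-\eta_{Pj})\Big].$$

Each $\chi_\eta$ satisfies the contact conditions and carries the correct time factor $e^{-it\sum_j\eta_j^2/2}$. To check Eq. (B1), shift by $w$ the rapidity attached to $x_1+L$. Since $e^{2\pi iI_j}=(-1)^{N-1}$, the condition reduces to

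$$\frac1w\int_u^{u+w}\theta+\frac w{12}\big[\theta'(u+w)-\theta'(u)\big]=\frac{\theta(u)+\theta(u+w)}2+O(w^4),$$

which is the corrected trapezoidal rule.

### 2. The phase at order $w$

Define $Z(u)=Lu+\sum_j\theta(u-\lambda_j)$, and let $\zeta_k,\zeta_k',\zeta_k''$ be its first three derivatives at $\lambda_k$. A subscript $kj$ on $\theta$, $h$ or $l$ denotes the argument $\lambda_k-\lambda_j$. The Hessian of $Y$ is the Gaudin matrix $G_{jk}=\zeta_k\delta_{jk}-\theta'_{kj}$, with inverse $G^{jk}$.

In the present normalization, Slavnov's formula [21] for the overlap with an arbitrary $\chi_\eta$ is

$$\langle\chi_\lambda|\chi_\eta\rangle=e^{\mathcal L}\prod_k\cos\frac{\Delta_k}2\;\det\Big[2\tan\frac{\Delta_k}{2}\,h(\eta_k-\lambda_j)-\theta'(\eta_k-\lambda_j)\Big]. \tag{B4}$$

Here $\Delta_k=Z(\eta_k)-Z(\lambda_k)$, $l(u)=\frac12\ln(1+u^2/g^2)$, and

$$\mathcal L=\sum_{j,k}\big[l(\eta_j-\lambda_k)-\tfrac12l(\eta_j-\eta_k)-\tfrac12l(\lambda_j-\lambda_k)\big].$$

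Set $d_k=\eta_k-\lambda_k$, and adopt the conventions $h_{kk}=0$ and $h'_{kk}=-1/g^2$. The matrix in Eq. (B4) expands as $G_{jk}+d_kM^{(1)}_{jk}+d_k^2M^{(2)}_{jk}$, with

$$M^{(1)}_{jk}=\tfrac12\zeta_k'\delta_{jk}+\zeta_kh_{kj}-\theta''_{kj},$$

$$M^{(2)}_{jk}=\Big(\frac{\zeta_k''}6+\frac{\zeta_k^3}{12}\Big)\delta_{jk}+\tfrac12\zeta_k'h_{kj}+\zeta_kh'_{kj}-\tfrac12\theta'''_{kj}.$$

Let $S=G^{-1}M^{(1)}$ and $t_l=\frac12\sum_{jk}Y_{jkl}G^{jk}$, where subscripts on $Y$ denote derivatives.

Three terms contribute to the phase (B2) at order $w$. They are the explicit term in Eq. (B3), the first stationary-phase correction, and the factor $e^{-i\sum x_j^2/2t}$, for which $\langle\sum_jx_j^2\rangle=NL^2/12$. The first and third combine into $-w\sum_k\zeta_k/24$, up to a constant. Hence, for every $N$, $\mathcal M=-(2\pi)^{-1}d\Phi/dL$ with

$$\begin{aligned}\frac{\Phi}{2\pi}={}&\sum_k\Big\{\frac{\zeta_k}{24}+G^{kk}\Big[(G^{-1}M^{(2)})_{kk}-\frac{\zeta_k^2}8\Big]\Big\}\\&+\frac12\sum_{jk}G^{jk}\big[l''_{jk}-S_{jk}S_{kj}+(S_{jj}-t_j)(S_{kk}-t_k)\big]\\&-\frac18\sum Y_{jklm}G^{jk}G^{lm}+\frac1{12}\sum Y_{jkl}Y_{mnp}G^{jm}G^{kn}G^{lp}.\end{aligned} \tag{B5}$$

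### 3. Thermodynamic limit

Write $G^{jk}=\delta_{jk}/\zeta_k+\tilde R_{jk}/(\zeta_j\zeta_k)$. As $L\to\infty$ one has $\tilde R\to2\pi R$, $\zeta\simeq L\xi$ and $\sum_k\zeta_k^{-1}\to\int d\lambda/2\pi$. With $a=\xi'/\xi$ and $b(\lambda)=[\theta'(\lambda+Q)-\theta'(\lambda-Q)]/2\pi$,

$$S_{kk}\to\frac a2+U_{kk},\qquad t_k\to\frac{a+b}{2},\qquad S_{jk}\simeq\frac{\zeta_k}{\zeta_j}(h_{kj}+U_{kj})\quad(j\neq k).$$

The $\theta'''$ term of $M^{(2)}$ contributes $O(1/L)$. The other terms fall into three groups.

*(i) Terms of order $N$.* The explicit powers $\zeta_k,\zeta_k^2,\zeta_k^3$ in Eq. (B5) sum to $\sum_k[\tilde R_{kk}/24+\tilde R_{kk}^2/(12\zeta_k)]$. The $h'$ term is $\sum_k(1+\tilde R_{kk}/\zeta_k)\sum_jG^{kj}h'_{kj}$. Its inner sum tends to $-\tilde R_{kk}/12$, because $h'\simeq-1/u^2$ and the roots are spaced by $2\pi/\zeta_k$. The squares of $\tilde R$ therefore cancel.

We add the $l''$ term and the $h^2$ part of $S_{jk}S_{kj}$, and use $h'+\frac12l''+\frac12h^2=-\frac1{2u^2}-\frac38\theta'^2$. The contribution to $\Phi$ is

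$$\Sigma-\frac Q{g^2}-\frac38\iint R\,\theta'^2,\qquad\Sigma=\frac{\pi}{12}\sum_k\tilde R_{kk}-\pi\sum_{j\ne k}\frac{\tilde R_{jk}}{\zeta_j\zeta_k(\lambda_j-\lambda_k)^2},$$

where $-Q/g^2$ comes from $j=k$.

In $\Sigma$, write $\pi^2/3=\sum_{j\neq k}(j-k)^{-2}$, summed over all integers $j$. The values of $j$ outside $[1,N]$ give

$$R_+(\ln N+1+\gamma_E)+\int_{-p_F}^{p_F}dp\,\frac{R_{\lambda\lambda}-R_+}{p_F-p}.$$

The remaining values combine with the second sum into the regular integral

$$\frac12\iint d\lambda\,d\nu\Big[\frac{(R_{\lambda\lambda}+R_{\nu\nu})\,\xi(\lambda)\xi(\nu)}{2[p(\lambda)-p(\nu)]^2}-\frac{R_{\lambda\nu}}{(\lambda-\nu)^2}\Big].$$

The $\nu$ integral of $\xi(\lambda)\xi(\nu)/[p(\lambda)-p(\nu)]^2-(\lambda-\nu)^{-2}$ equals $(Q-\lambda)^{-1}-\xi/(p_F-p)$ plus its image under $\lambda\to-\lambda$. It follows that

$$\Sigma=R_+\Big(\ln\frac{NQ\sqrt K}{\pi n}+1+\gamma_E\Big)+\int\frac{R_{\lambda\lambda}-R_+}{Q-\lambda}+\iint\frac{R_{\lambda\lambda}+R_{\nu\nu}-2R_{\lambda\nu}}{4(\lambda-\nu)^2}.$$

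*(ii) The rest of $S_{jk}S_{kj}$ for $j\ne k$.* This contributes

$$\frac12\iint R_{\lambda\nu}\big[h(\lambda-\nu)(U_{\lambda\nu}-U_{\nu\lambda})-U_{\lambda\nu}U_{\nu\lambda}\big].$$

*(iii) All other terms.* Writing $U=U_{\lambda\lambda}$, these give

$$\int\Big[\frac{a'+a^2}{6}+\frac{aU}2-\frac12\Big(\frac a2+U\Big)^2-\frac{a'+a^2+b'}8+\frac{a^2}{12}\Big]+\frac12\int\Big(U-\frac b2\Big)(1+R)\Big(U-\frac b2\Big),$$

where $R$ acts as an integral operator. The terms $a^2$, $aU$ and $U^2$ cancel. We have $(1+R)b=R_{\lambda,-Q}-R_{\lambda Q}$ and $a(Q)=R_--R_+$, and $U$ is odd. What remains is

$$\frac{R_+-R_-}6+\int U_{\lambda\lambda}R_{\lambda Q}+\frac12\iint R_{\lambda\nu}U_{\lambda\lambda}U_{\nu\nu}.$$

The three groups add up to $\Phi=R_+\ln N+\phi+o(1)$, with $\phi$ given by Eq. (10). Differentiating at fixed $N$ yields $\mathcal M$ in Eq. (18).

## Appendix C: The Tonks-Girardeau contact

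At first order in $1/g$, $E_N=N^2/2-J_N/g$, where [10,22]

$$J_N=\pi C_N(\infty)=\sum_{j,k=0}^{N-1}w_{jk},\qquad w_{jk}=\int_{-\infty}^{\infty}(\varphi_j\varphi_k'-\varphi_k\varphi_j')^2dx,$$

and the $\varphi_j$ are oscillator eigenfunctions. We use the generating-function method of Ref. [11]. In fact $J_N$ is also the free-fermion average of $\sum_{j<k}|x_j-x_k|$, a power-law interaction of the type treated there.

Inserting Mehler's formula for $\sum_js^j\varphi_j(x)\varphi_j(x')$ leaves a Gaussian integral:

$$\sqrt{2\pi}\sum_{j,k}w_{jk}s^jt^k=\frac{(1-st)^{1/2}}{D^{3/2}}-\frac{D^{1/2}}{(1-st)^{3/2}},\qquad D=(1-s)(1-t).$$

Division by $D$ produces the partial sums. The terms of $D^{-\alpha}$ with equal powers of $s$ and $t$ sum to ${}_2F_1(\alpha,\alpha;1;st)$. After Euler's transformation,

$$\begin{aligned}\sum_NJ_Ny^N&=\frac{y\,\big[{}_2F_1(-\frac32,-\frac32;1;y)-(1-y)^2\,{}_2F_1(\frac12,\frac12;1;y)\big]}{\sqrt{2\pi}\,(1-y)^{7/2}}\\&=\frac{4y^2\,{}_2F_1(-\frac12,\frac12;2;y)}{\sqrt{2\pi}\,(1-y)^{7/2}}.\end{aligned} \tag{C1}$$

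The last step holds because the bracket and $4y\,{}_2F_1(-\frac12,\frac12;2;y)$ have the same $y^m$ coefficient, namely $-\frac{32}9m(m-\frac32)[(-\frac32)_m/m!]^2$. In particular $J_2=4/\sqrt{2\pi}$ and $J_3=27J_2/8$.

The function (C1) is analytic outside $[1,\infty)$. Near $y=1$,

$${}_2F_1(-\tfrac12,\tfrac12;2;y)=\frac8{3\pi}\Big[1+\frac{1-y}4+\frac{3(1-y)^2}{32}\Big(\ln\frac{1-y}{16}+\frac{19}6\Big)+\dots\Big].$$

With $y=e^{-t}$, Eq. (C1) becomes

$$\frac{32\,t^{-7/2}}{3\pi\sqrt{2\pi}}\Big[1+t^2\Big(\frac3{32}\ln\frac t{16}-\frac1{192}\Big)+O(t^3\ln t)\Big].$$

Singularity analysis [23] maps $t^{-\alpha}$ to $N^{\alpha-1}/\Gamma(\alpha)$, and $t^{-\alpha}\ln t$ to minus the $\alpha$ derivative of that expression. This proves Eq. (25), and with it the first-order result (22), without using the effective theory.

## Appendix D: Strong-coupling expansion

### 1. Expansion of the main formula

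Through order $g^{-2}$ the kernel $\theta'$ is constant. Then

$$K^{-1/2}=1-\frac{2Q}{\pi g},\quad R=\frac{\sqrt K}{\pi g},\quad nv=\frac{Q^2}\pi,\quad W=\frac{2Q}{\pi g},\quad x^2=Q_0^2-Q^2-\frac{4(Q_0^3-Q^3)}{3\pi g}.$$

Also $U_{\lambda\nu}\simeq R\ln[(Q+\lambda)/(Q-\lambda)]$, which gives $\phi=(1+\gamma_E)R-Q/(3g^2)$.

Let $\beta=2Q_0/(\pi g)$ and $\beta_0=\sqrt2/(\pi z)$. Elementary integrals give

$$\beta=\beta_0-\Big(\frac{16}{9\pi}-\frac13\Big)\beta_0^2,\qquad\frac{E_N^{\rm LDA}}{N^2}=\frac12-\frac{64\beta_0}{45\pi}+\Big(\frac{512}{81\pi^2}-\frac{35}{72}\Big)\beta_0^2,$$

$$T=\pi+\frac{4\beta}3+\Big(\frac{5\pi}{12}-\frac49\Big)\beta^2,\qquad A=\frac\beta{2\pi}\Big[1+\Big(\frac\pi4-\frac13\Big)\beta\Big].$$

The first integral in Eq. (8) is

$$A\ln N+\frac\beta{2\pi}(\ln16+\gamma_E-1)-0.03737\beta^2.$$

The next two terms sum to

$$\frac{T}{24\pi}-\frac A6-\frac\pi{24T}=\frac{\beta}{36\pi}+0.00344\beta^2.$$

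For the mode sum, put $\vartheta=\pi\tau/T$ and $\hat W=(T/\pi)^2W$. The profile is

$$\frac Q{Q_0}=\sin\vartheta+\beta\Big[\frac12+\frac{\cos2\vartheta}6-\frac{\sin\vartheta}3+\frac{4\vartheta-2\pi}{3\pi}\cos\vartheta\Big].$$

Second-order perturbation theory in the normalized sine basis gives

$$\frac1{4T}\int_0^\pi\hat W\ln(2\sin\vartheta)\,d\vartheta-\frac18\sum_{j,k}\frac{\hat W_{jk}^2}{jk(j+k)}=\frac\beta{2\pi}(\ln4-1)+(0.02622-0.05169)\beta^2.$$

The terms linear in $\beta$ add up to Eq. (22). The coefficient of $\beta_0^2$ is $0.03494\ln N-0.16273$, which yields Eq. (26).

### 2. Two and three bosons

For two bosons, $E_2=1+\nu$ with $\Gamma(\frac12-\frac\nu2)/\Gamma(-\frac\nu2)=-z$ [2]. Expanding about $\nu=1$ gives $c_1=(1-\ln2)/\pi$.

Through order $g^{-2}$, the contact condition is equivalent to a node at separation $a_{\rm 1D}=-2/g$. For three bosons we shift the ordered coordinates to bring these nodes back to zero separation. The relative motion is then a planar oscillator in the wedge $|\vartheta|<\pi/6$, perturbed by $\sqrt2\,a_{\rm 1D}\,r\cos\vartheta+a_{\rm 1D}^2$.

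Second-order perturbation theory in the Laguerre basis gives $c_1=\frac4{27}(1-2\mathcal S)$, with

$$\mathcal S=\sum_{m=3,9,15,\dots}\;\sum_{k\ge0}\frac{\alpha_m^2\,\Gamma(\frac m2+3)^2\,[(\frac m2-2)_k]^2}{6\,k!\,(m+k)!\,(2k+m-3)},\qquad\alpha_m=\frac3\pi\Big[\frac1{(m+3)^2-1}-\frac1{(m-3)^2-1}\Big].$$

The ground-state term $(m,k)=(3,0)$ is omitted. The sectors $m=3$ and $m=9$ contribute $0.11487$ and $0.00021$, and the rest less than $10^{-5}$. Hence $c_1=0.11405$.
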